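\documentclass[a4paper,12pt,oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath,geometry,hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defin}{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\loc}{{\rm loc}}

\title{\LARGE\textbf{A Short Construction of\\ Newhouse Laminations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Unfoldings of a strong homoclinic tangency contain codimension $2$ laminations along whose leaves infinitely many sinks persist. We give a short proof of this theorem of Benedicks, Martens and Palmisano, in any dimension. The proof alternates between two bifurcations of codimension $2$, each of which accumulates on the other:
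\begin{itemize}
\item[-] a pair of independent homoclinic tangencies,
\item[-] a heteroclinic tangency with a prescribed value of its modulus.
\end{itemize}
Every round creates one more sink.
\end{abstract}

\section{Introduction}

A sink survives every small perturbation of a map. Infinitely many sinks need not survive together, because the size of the allowed perturbation depends on the sink. Newhouse \cite{N} discovered that maps with infinitely many sinks appear near dissipative homoclinic tangencies, and one may ask along which families infinitely many of their sinks can be followed at once. The answer given by Benedicks, Martens and Palmisano \cite{BMP} is that this happens along submanifolds of codimension $2$.

Their setting is a $\cC^\infty$ local diffeomorphism with a {\it strong homoclinic tangency}. Such a map has a saddle $p$ with a single unstable eigenvalue $\mu$ and a leading stable eigenvalue $\lambda$ satisfying $|\lambda||\mu|^3<1$. The saddle has a quadratic homoclinic tangency and a transversal homoclinic point, both in general position. An {\it unfolding} is a two parameter family in which one parameter splits the tangency, while the other preserves it and moves $\mu$. Details are recalled in Section \ref{sec:prelim}. We give a new proof of the two theorems below, which keep the names they have in \cite{BMP}. The second is the main one.

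\paragraph{\bf Theorem A.}
In every unfolding of a strong homoclinic tangency there is a set of parameters, homeomorphic to $\R\setminus\Q$, whose maps have infinitely many sinks.

\paragraph{\bf Theorem B.}
Consider a $\cC^\infty$ family $F:(\mathcal P\times\mathcal T)\times M\to M$, where $\dim\mathcal P=2$ and $\dim\mathcal T=d\geq1$, whose restriction to $\mathcal P\times\{\tau_0\}$ unfolds a strong homoclinic tangency. Then there are a ball $U\subset\mathcal T$ around $\tau_0$ and a codimension $2$ lamination $L_F\subset\mathcal P\times U$ such that
\begin{itemize}
\item[-] $L_F$ is homeomorphic to $(\R\setminus\Q)\times\R^d$,
\item[-] the leaves are graphs of $\cC^1$ maps $U\to\mathcal P$, and they vary continuously in the $\cC^1$ topology,
\item[-] every map in $L_F$ has infinitely many sinks which persist along its whole leaf.
\end{itemize}

Simultaneous continuation of infinitely many sinks was obtained earlier along infinite dimensional manifolds of diffeomorphisms in \cite{CCH}, and along locally generic families in \cite{B}. In Theorem B the family is given and cannot be perturbed. The proof in \cite{BMP} follows a piece of unstable manifold through three passages along the tangency. It rests on an exponentially small angle between two curves of parameters, which is computed from expansions whose main terms cancel. That method is developed further in \cite{MPT,Pa,MP}. We use no result from these four papers.

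The ingredients of our proof are classical. Sinks near a tangency go back to \cite{GS,N}, and the rescaling of return maps to the quadratic family can be found in \cite{TY,PT,PV}. In \cite[Chapter 6]{PT} a saddle of the rescaled map is connected to the original saddle, and new tangencies are found near the Chebyshev parameter. The ratio of a stable and an unstable exponent at a tangency is the modulus of Palis \cite{P}. The idea that changing it creates secondary tangencies comes from \cite{GS} and \cite{GST}. See also \cite{D}, where the saddle is changed in order to make the modulus vary. Our contribution is to arrange these ingredients in a loop which never reduces the ball $U$.

\bigskip

{\it Outline of the method.} We work with graphs over a fixed closed ball of parameters $\tau$, called sheets. Along a {\it double} sheet, $p$ has two independent homoclinic tangencies. Along a {\it balanced} sheet, $W^u(p)$ is tangent to the stable manifold of a saddle $\beta$ whose unstable multiplier $\nu$ satisfies $|\lambda|\nu^K=1$, with $K$ constant.

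Near a double sheet, the first tangency produces a return map close to $\eta\mapsto\eta^2+A$. Its fixed points have multipliers close to $\nu$ and $2-\nu$, where $\nu=1+\sqrt{1-4A}$. For $1<\nu<3$ they are a saddle $\beta$ and a sink. The second tangency can be moved onto $W^s(\beta)$, and $A$ can be tuned so that $|\lambda|\nu^K=1$. This gives a balanced sheet with a sink, see Proposition \ref{sink}.

Near a balanced sheet, arcs of $W^u(p)$ accumulate on the tangency at distances about $|\lambda|^i$, and pieces of $W^s(p)$ at distances about $\nu^{-j}$. Two tangencies occur together when a gap of the first kind equals a gap of the second kind. If $j/i\to K$, this condition tends to $|\lambda|\nu^K=1$, the equation of the sheet we started from. This gives a double sheet, see Proposition \ref{double}.

In both steps the new sheet is as $\cC^1$ close to the old one as we wish. So the earlier sinks survive and the sheets converge, and no estimate has to be uniform in the generation.

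\bigskip

We end with a remark on the change of saddle. If only $p$ is used, sinks and secondary tangencies coexist near level sets of $\log|\lambda|/\log|\mu|$. The distance to a level set is in general of the order of the inverse period, whereas the sink lives in an exponentially thin tube. We do not see how the estimates of \cite{BMP} keep the next generation inside this tube over a fixed ball, or how they give transversality when $\mu$ varies but the ratio is constant. Neither question arises below.

\section{Preliminaries}\label{sec:prelim}

Parameters are denoted by $\omega\in\mathcal P\times\mathcal T$, and $f=F_{\omega_0}$ is the map being unfolded. We work in a small neighborhood $\Omega\subset\R^2\times\R^d$ of $\omega_0$. Unless stated otherwise, $\cC^r$ convergence refers to all variables, parameters included, on a fixed compact neighborhood of the set under discussion. We often omit $\omega$ from the notation.

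Unfoldings are defined in the chart given by Sternberg's theorem \cite{S}, in its version with parameters \cite{IY}.

\begin{theo}\label{lin}
Let $p$ be a hyperbolic fixed point of the local diffeomorphism $f$, with eigenvalues $\lambda_0,\dots,\lambda_{m-1}$. There is an integer $r$, depending only on the eigenvalues, with the following property. If $\lambda_j\neq\prod_i\lambda_i^{k_i}$ for all $j$ and all integers $k_i\geq0$ with $2\leq\sum k_i\leq r$, then the maps $F_\omega$, for $\omega$ near $\omega_0$, are linear in local coordinates which are $\cC^4$ jointly in the point and the parameter.
\end{theo}

We list the part of the definitions of strong homoclinic tangency and unfolding which we use. The labels in brackets are those of \cite{BMP}.
\begin{itemize}
\item[$(H1)$] The local diffeomorphism $f$ has a fixed point $p$ with distinct real eigenvalues $\mu$, $\lambda=\lambda_1,\lambda_2,\dots,\lambda_{m-1}$, to which Theorem \ref{lin} applies. Moreover $|\mu|>1>|\lambda|>|\lambda_k|$ for $k\geq2$, and $|\lambda||\mu|^3<1$. [$(f1)$--$(f3)$]
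\end{itemize}
In coordinates $(x,y)\in\R^{m-1}\times\R$ near $p$, the map $F_\omega$ is then
$$
T(x,y)=(\Lambda x,\mu y),\qquad \Lambda={\rm diag}(\lambda_1,\dots,\lambda_{m-1}).
$$
Let $E$ be the plane field along $W^u(p)$ obtained by iterating the $(x_1,y)$-planes along the $y$-axis.
\begin{itemize}
\item[$(H2)$] There is a quadratic homoclinic tangency $q_1$, at which $E$ is transversal to $W^s(p)$. [$(f4)$, $(f5)$]
\item[$(H3)$] There is a transversal homoclinic point $q_2$. Once its orbit has entered $W^s_\loc(p)$, both the point and the line $E\cap TW^s(p)$ have a non zero $x_1$-component. [$(f6)$, $(f7)$]
\item[$(H4)$] The arc of $W^u(p)$ between $p$ and $q_2$ contains a preimage of $q_1$. [$(f10)$]
\item[$(H5)$] Let $a(\omega)$ be the height $y$ of the tip of the fold of $W^u(p)$ which touches $W^s_\loc(p)$ on the orbit of $q_1$ when $\omega=\omega_0$. The restrictions of $a$ and $\mu$ to $\mathcal P\times\{\tau_0\}$ have independent differentials at $\omega_0$. [$(F2)$, $(P1)$, $(P2)$]
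\end{itemize}

The second iterate of $F_\omega$ has the same sinks and is linear in the same chart, so we assume $\lambda,\mu>0$. After a rescaling of the coordinates, which may depend on $\omega$, the following holds for all $\omega\in\Omega$.
\begin{itemize}
\item[-] The chart contains $\mathcal B=\{|x|<2,\ |y|<2\}$, and $F^n(z)=T^n(z)$ whenever $z$ and $T^n(z)$ are in $\mathcal B$.
\item[-] The point $(0,1)$ is a preimage of the continuation of $q_2$. Let $W_+\subset W^s(p)$ be a small hypersurface through it. It is transversal to the $y$-axis.
\end{itemize}
By $(H4)$, $q_1$ has a preimage $(0,c)$ with $0<c<1$. We only consider orbits in a relatively compact neighborhood of $\mathcal B$ and of the two homoclinic orbits. For $\Omega$ small, every $F_\omega$ is a local diffeomorphism there.

\bigskip

Let $U$ be a small ball around $\tau_0$. It will be fixed in Proposition \ref{start}.

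\begin{defin}
A \emph{sheet} is the graph $\ell$ of a $\cC^1$ map $\gamma:\overline U\to\R^2$. A $\cC^1$ map $\Phi$ from a neighborhood of $\ell$ to $\R^2$ \emph{cuts out} $\ell$ if, at every point of $\ell$, $\Phi$ vanishes and its derivative $\partial_1\Phi$ along the factor $\R^2$ is invertible.
\end{defin}

These notions are invariant under $\cC^1$ changes of parameters which preserve $\tau$.

\begin{lem}\label{ift}
If $\Phi$ cuts out $\ell$ and $\Phi_n\to\Phi$ in $\cC^1$, then for large $n$ the map $\Phi_n$ cuts out a sheet $\ell_n$, and $\ell_n\to\ell$ in $\cC^1$.
\end{lem}
\begin{proof}
The implicit function theorem applies uniformly for $\tau$ in the compact set $\overline U$. It gives $\gamma_n\to\gamma$, and $D\gamma_n=-(\partial_1\Phi_n)^{-1}\partial_\tau\Phi_n\to D\gamma$.
\end{proof}

By a {\it saddle} $\beta$ we mean a hyperbolic fixed point of some iterate of $F_\omega$, depending continuously on $\omega$, with a single unstable multiplier $\nu(\omega)>1$. A {\it piece} of $W^s(\beta)$ is a family of hypersurfaces $\{z: h(z,\omega)=0\}$, with $h$ of class $\cC^2$ and $\partial_zh\neq0$, which a fixed iterate maps into $W^s_\loc(\beta)$. The saddle is {\it linked} if $W^u_\loc(\beta)\setminus\{\beta\}$ crosses a piece of $W^s(p)$ transversally, at a point depending continuously on $\omega$. For example, $p$ is linked.

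\begin{defin}
A \emph{tangency with $\beta$} along a sheet $\ell$ consists of a piece $\{h=0\}$ of $W^s(\beta)$, defined for $\omega$ near $\ell$, and a continuous function $c:\ell\to(0,1)$ such that
\begin{equation}\label{tang}
h=h_y=0,\quad h_{yy}\neq0,\quad h_{x_1}\neq0\qquad\text{at }(0,c(\omega),\omega),\ \omega\in\ell.
\end{equation}
The critical point $c(\omega)$ of $y\mapsto h(0,y,\omega)$ continues to a neighborhood of $\ell$. The critical value $a(\omega)=h(0,c(\omega),\omega)$ is the \emph{splitting} of the tangency.
\end{defin}

Observe that $da=\partial_\omega h$. Choosing another equation $h$ for the same piece preserves (\ref{tang}) and multiplies $da$ along $\ell$ by a non zero factor. So the next definition does not depend on this choice.

\begin{defin}
A sheet is \emph{double} if it is cut out by the splittings $(a,b)$ of two tangencies with $p$. It is \emph{balanced} if it is cut out by
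$$
(a,\ \log\lambda+K\log\nu),
$$
where $K>0$ is a constant and $a$ is the splitting of a tangency with a linked saddle of unstable multiplier $\nu$.
\end{defin}

Here, and everywhere below, $\lambda$ is the leading stable eigenvalue of $p$. We use without further comment that when functions converge in $\cC^2$, their non degenerate critical points in $y$ and the critical values converge in $\cC^1$.

\section{Cascades of sinks and saddles}

In this section we construct balanced sheets. Consider a tangency with $p$ along a sheet $\ell$. Choose $N$ such that $G=F^N=(X,Y)$ maps $(0,c)$ into $W^s_\loc(p)\subset\mathcal B$ for $\omega\in\ell$, and use $h=Y$ as equation. Assume that the splitting $a$ is part of a $\cC^2$ system of coordinates $(a,b,\tau)$ in which $\ell=\{a=b=0\}$. Since $G$ is $\cC^4$, Taylor's formula gives
$$
Y(x,c+y)=a+Q(y)y^2+C(x,y)\cdot x,\qquad Q_0=Q(0)\neq0,
$$
where $Q$ and $C$ are $\cC^2$ in all variables. For large $n$ put $\epsilon=1/(Q_0\mu^n)$ and define new variables $\xi,\eta,A$ by
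\begin{equation}\label{scale}
x=\epsilon^3\xi,\qquad y=c+\epsilon\eta,\qquad a=\mu^{-n}(c+\epsilon A).
\end{equation}

\begin{lem}\label{rescale}
For $A$ in a bounded interval, (\ref{scale}) defines a $\cC^2$ change of parameters $\omega=\omega_n(A,b,\tau)$ with values in $\{a>0\}$. Let $R_n$ be the map $T^n\circ G$ in the new variables. Then
$$
\omega_n(A,b,\tau)\to(0,b,\tau)\quad\text{and}\quad R_n(\xi,\eta)\to(0,\eta^2+A)
$$
in $\cC^2$ on compact sets.
\end{lem}
\begin{proof}
Differentiating an $n$-th power of an eigenvalue costs only a factor $O(n)$. As $\lambda\mu^3<1$, the functions $\mu^{-n}$, $\epsilon$ and $\epsilon^{-3}\Lambda^n$ of $\omega$ tend to zero in $\cC^2$. The right side of the last equation in (\ref{scale}) is therefore positive and tends to zero in $\cC^2$. So this equation can be solved for $a$, and the solution tends to zero in $\cC^2$. The inverse change is $A=(\mu^na-c)/\epsilon$. Finally, $(\xi',\eta')=R_n(\xi,\eta)$ is given by
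\begin{equation}\label{Rn}
\xi'=\epsilon^{-3}\Lambda^nX(\epsilon^3\xi,c+\epsilon\eta),\qquad
\eta'=A+\frac{Q(\epsilon\eta)}{Q_0}\,\eta^2+\frac{\epsilon}{Q_0}\,C(\epsilon^3\xi,\epsilon\eta)\cdot\xi,
\end{equation}
which has the stated limit.
\end{proof}

The map $R_n$ coincides with $F^{n+N}$ wherever its value lies in $\mathcal B$. For $A<1/4$ let
$$
\nu_\infty(A)=1+\sqrt{1-4A}.
$$
The fixed points of $\eta\mapsto\eta^2+A$ are $\nu_\infty/2$ and $1-\nu_\infty/2$. Their multipliers are $\nu_\infty$ and $2-\nu_\infty$.

\begin{lem}\label{window}
Let $A$ range over a compact interval $I\subset(-\infty,1/4)$, and let $n$ be large.
\begin{itemize}
\item[(i)] $R_n$ has a saddle $\beta_n$ near $(0,\nu_\infty/2)$, whose unstable multiplier $\nu_n$ tends to $\nu_\infty$ in $\cC^1$. There is a piece $\{\eta=\zeta_n(\xi),\ |\xi|\leq1\}$ of $W^s(\beta_n)$ with $\zeta_n\to\nu_\infty/2$ in $\cC^2$.
\item[(ii)] If $I\subset(-3/4,1/4)$, that is, if $1<\nu_\infty<3$ on $I$, then $F$ has a sink of least period at least $n$ which depends continuously on $(A,b,\tau)$.
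\item[(iii)] The saddle $\beta_n$ is linked.
\end{itemize}
\end{lem}
\begin{proof}
By Lemma \ref{rescale}, hyperbolic fixed points of the limit map continue to $R_n$, and their simple multipliers converge in $\cC^1$. This gives $\beta_n$, $\nu_n$ and the sink. The orbit of the sink passes through $n$ different heights in $\mathcal B$, so its period is at least $n$.

The statement about $\zeta_n$ is the stable manifold theorem. As the limit map is not invertible, we recall the argument of \cite{I}. Consider the equations $\xi_0=\xi$ and $(\xi_{k+1},\eta_{k+1})=R_n(\xi_k,\eta_k)$, $k\geq0$, in the space of bounded sequences. For the limit map they are solved by $\xi_{k+1}=0$, $\eta_k=\nu_\infty/2$. This solution is non degenerate, because $(\delta_k)\mapsto(\delta_{k+1}-\nu_\infty\delta_k)$ is invertible. The implicit function theorem gives solutions for large $n$ which converge in $\cC^2$. From the first step on these orbits stay near $\beta_n$, so they lie in $W^s_\loc(\beta_n)$. Put $\zeta_n=\eta_0$.

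For (iii), consider the strip $\Sigma=\{|\xi|\leq1,\ \eta(\beta_n)\leq\eta\leq|\epsilon|^{-2/3}\}$. On it $\epsilon\eta\to0$ uniformly, so $\Sigma\subset\mathcal B$ and (\ref{Rn}) gives
$$
|\xi'|+\|D\xi'\|+\|\partial_\xi\eta'\|=o(1),\qquad \partial_\eta\eta'=2\eta\,(1+o(1)).
$$
Moreover $2\eta\geq\min_I\nu_\infty-o(1)$, and $\min_I\nu_\infty>1$. Hence $R_n$ preserves the conditions $|\xi|\leq1$, $|d\xi/d\eta|\leq1$ for curves in $\Sigma$ starting at $\beta_n$, and it expands $\eta$ along them uniformly. Iterating an arc of $W^u_\loc(\beta_n)$ we obtain such a curve crossing $\Sigma$. Its image reaches $\eta=|\epsilon|^{-4/3}(1+o(1))$, which is outside $\mathcal B$.

The part of this image in $\mathcal B$ is an arc of $W^u(\beta_n)$ with $|x|\leq|\epsilon|^3$ and $|dx/dy|\leq\epsilon^2$. It runs from a height near $c\in(0,1)$ to the height $2$ if $\epsilon>0$, and to the height $-2$ if $\epsilon<0$. In the first case it crosses $W_+$, and in the second it crosses $W^s_\loc(p)$. The crossing is unique and transversal, so it depends continuously on the parameters. Pulling it back along the arc to $W^u_\loc(\beta_n)$ proves (iii).
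\end{proof}

We can now carry out the first half of the inductive step.

\begin{prop}\label{sink}
Every double sheet $\ell$ is a $\cC^1$ limit of balanced sheets $\ell_n$, disjoint from $\ell$, such that a sink of least period at least $n$ persists on a neighborhood of $\ell_n$.
\end{prop}
\begin{proof}
Let $G=(X,Y)$ and $\tilde G=(\tilde X,\tilde Y)$ be the iterates associated with the two tangencies, and let $a$ and $b$ be the splittings defined by $Y$ and $\tilde Y$. They cut out $\ell$, so $(a,b,\tau)$ are coordinates near $\ell$. Apply the rescaling (\ref{scale}) to $G$. Fix $K$ so large that $\lambda^{-1/K}<3$ on $\ell$. In the variables $(A,b,\tau)$, the map
$$
\Phi=\bigl(b,\ \log\lambda(0,b,\tau)+K\log\nu_\infty(A)\bigr)
$$
cuts out the sheet $\{b=0,\ \nu_\infty(A)=\lambda(0,0,\tau)^{-1/K}\}$, because $\nu_\infty'\neq0$. The values of $A$ on this sheet are interior to a compact interval $I\subset(-3/4,1/4)$, to which we apply Lemma \ref{window}.

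Pull back the piece $\{\eta=\zeta_n(\xi)\}$ by $T^n\circ\tilde G$. We get a piece of $W^s(\beta_n)$ with equation
$$
h_n=\tilde Y-\mu^{-n}\bigl(c+\epsilon\,\zeta_n(\epsilon^{-3}\Lambda^n\tilde X)\bigr).
$$
As a function of $(x,y,A,b,\tau)$, $h_n$ tends in $\cC^2$ to $\tilde Y$ taken at the parameter $(0,b,\tau)$. So $h_n$ satisfies the two inequalities in (\ref{tang}), and its critical value $b_n$ on the $y$-axis tends to $b$ in $\cC^1$. Hence $(b_n,\log\lambda+K\log\nu_n)\to\Phi$ in $\cC^1$, and by Lemma \ref{ift} these maps cut out sheets which converge in $\cC^1$. Let $\ell_n$ be their images under $\omega_n$. By Lemma \ref{window} they are balanced and have the required sink. By Lemma \ref{rescale} they lie in $\{a>0\}$ and tend to $\ell$ in $\cC^1$.
\end{proof}

The same rescaling starts the induction. This is the only place where $(H5)$ is used.

\begin{prop}\label{start}
If $U$ is small enough, there is a balanced sheet.
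\end{prop}
\begin{proof}
Let $t=\mu-\mu(\omega_0)$. By $(H5)$, $(a,t,\tau)$ are coordinates near $\omega_0$. By $(H2)$ and $(H4)$, $a$ is the splitting of a tangency with $p$ along any sheet in $\{a=0\}$ close to $\omega_0$.

Suppose first that $\partial_t\lambda(\omega_0)=0$. Choose $K>0$ with $\lambda\mu^K=1$ at $\omega_0$. There $\partial_t(\log\lambda+K\log\mu)=K/\mu\neq0$. So for small $U$ the map $(a,\log\lambda+K\log\mu)$ cuts out a sheet, which is balanced with $\beta=p$.

Suppose now that $\partial_t\lambda(\omega_0)\neq0$. Apply the rescaling with $b=t$ and $A$ near $-2$. At $A=-2$ the critical orbit of the quadratic map is $0\mapsto-2\mapsto2=\nu_\infty/2$. Put $g_n=(\eta-\zeta_n(\xi))\circ R_n$ and $h_n=g_n\circ R_n$. Near $(\xi,\eta)=(0,0)$ the zeros of $h_n$ lie in $W^s(\beta_n)$, and
$$
h_n\to(\eta^2+A)^2+A-\nu_\infty(A)/2\quad\text{in }\cC^2.
$$
The limit has a non degenerate critical point at $\eta=0$. So the critical value $a_n$ of $h_n$ on the $y$-axis $\{\xi=0\}$ tends in $\cC^1$ to $a_\infty(A)=A^2+A-\nu_\infty(A)/2$. We have $a_\infty(-2)=0$ and $a_\infty'(-2)=-8/3$. Choose $K>0$ with $\lambda(\omega_0)4^K=1$. Since $\partial_t\lambda\neq0$, for small $U$ the map
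$$
\bigl(a_\infty(A),\ \log\lambda(0,t,\tau)+K\log\nu_\infty(A)\bigr)
$$
cuts out a sheet through $(-2,0,\tau_0)$. By Lemma \ref{ift}, $(a_n,\log\lambda+K\log\nu_n)$ cuts out a sheet for large $n$. Along it, at the critical point,
$$
\partial_{\xi_1}h_n=\partial_\eta g_n\,\partial_{\xi_1}\eta'+\partial_\xi g_n\,\partial_{\xi_1}\xi'
=(-4+o(1))\,\epsilon\,Y_{x_1}/Q_0+O(\lambda^n).
$$
This is not zero, because $Y_{x_1}\neq0$ and $\lambda^n=o(|\epsilon|)$. So (\ref{tang}) holds, and the sheet is balanced with $\beta=\beta_n$.
\end{proof}

\section{Sheets of secondary tangencies}

In this section we go back from balanced sheets to double sheets. We need the rates at which $W^u(p)$ and $W^s(p)$ accumulate on a tangency, but only on a logarithmic scale.

\subsection{Rates of accumulation}

\begin{defin}
A sequence of $\cC^1$ functions $e_i(z,\omega)$, all positive or all negative for large $i$, has \emph{exponent} $\chi(\omega)$ if $\frac1i\log|e_i|\to\chi$ in $\cC^1$. Equivalently, uniformly in $(z,\omega)$,
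\begin{equation}\label{expo}
|e_i|=\exp(i\chi+o(i))\quad\text{and}\quad de_i=e_i\,(i\,d\chi+o(i)).
\end{equation}
\end{defin}

One reads off from (\ref{expo}) that the sign and the exponent are preserved by each of the following operations:
\begin{itemize}
\item[$(E1)$] substituting $z=z_i(z',\omega)$, with $z_i$ bounded in $\cC^1$,
\item[$(E2)$] integrating over one coordinate of $z$ in $[0,1]$,
\item[$(E3)$] adding a sequence, of either sign, with a strictly smaller exponent.
\end{itemize}

\begin{lem}\label{unstable}
There are an interval $J\subset(0,1)$ and an integer $N_0$ such that, for large $i$ and all $\omega\in\Omega$, the curve $F^{N_0+i}(\{0\}\times J)$ contains a graph $x=u_i(y,\omega)$, $0\leq y\leq1$, with the following properties.
\begin{itemize}
\item[-] $\lambda^{-i}u_i\to(u_*(\omega),0,\dots,0)$ in $\cC^2$, where $u_*$ does not vanish.
\item[-] The planes $E$ along the graph tend uniformly to the $(x_1,y)$-plane.
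\end{itemize}
\end{lem}
\begin{proof}
Let $J$ be a small interval around $1/\mu(\omega_0)$. The point $(0,1/\mu)$ is a preimage of $q_2$, so some iterate $F^{N_0}(\{0\}\times J)$ contains a graph $x=u(y,\omega)$, $|y|\leq\delta$, in $\mathcal B$. By $(H3)$, the first coordinate $u_*(\omega)$ of $u(0,\omega)$ is not zero, and $E$ projects isomorphically onto the $(x_1,y)$-plane along this graph. Here $\delta$ and $\Omega$ are taken small, once and for all. Put $u_i(y,\omega)=\Lambda^iu(\mu^{-i}y,\omega)$. Both claims follow from $|\lambda_k|<\lambda<\mu$ for $k\geq2$.
\end{proof}

The next lemma is the counterpart for $W^s(p)$. It does not require a linearization at $\beta$.

\begin{lem}\label{stable}
Consider a tangency along $\ell$ with a linked saddle $\beta$ of unstable multiplier $\nu$. For a suitable choice of its equation $h$ there are pieces $\{h_j=0\}$ of $W^s(p)$ such that, near the points of tangency, $h_j\to h$ in $\cC^2$ and $h_j-h$ has exponent $-\log\nu$.
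\end{lem}
\begin{proof}
As $\ell$ is contractible, we can choose coordinates $(v,w)\in\R^{m-1}\times\R$ at $\beta$, smooth in all variables for $\omega$ near $\ell$, which straighten the local invariant manifolds and in which the return map is
$$
(v,w)\mapsto\bigl(V(v,w),\ w\,\sigma(v,w)\bigr),\qquad V(0,w)=0,\quad\|\partial_vV(0,0)\|<1,\quad\sigma(0,0)=\nu.
$$
Apply the inclination lemma \cite[Chapter 2]{PM} to the piece of $W^s(p)$ which crosses $W^u_\loc(\beta)\setminus\{\beta\}$. Its high preimages contain graphs $w=w_j(v,\omega)$ over a small fixed ball around $v=0$, each mapped into the previous one, with $w_j\to0$ and $\partial_vw_j\to0$ uniformly. The functions $w_j$ are smooth, do not vanish, and have the same sign. They satisfy
\begin{equation}\label{rec}
w_{j+1}\,\sigma_j=w_j\circ V_j,\qquad\text{where }\ \sigma_j=\sigma(v,w_{j+1}),\quad V_j=V(v,w_{j+1}).
\end{equation}
Discarding the first graphs, we have $\|\partial_vV_j\|\leq\kappa$ and $1/\sigma_j\leq\kappa$ for some $\kappa<1$.

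Apply to (\ref{rec}) the derivatives $D=\partial_\omega,\ \partial_v^2,\ \partial_v\partial_\omega,\ \partial_\omega^2$, in this order. Each time $Dw_{j+1}$ has total coefficient $\sigma_j+o(1)$, and $Dw_j$ appears once, multiplied only by factors $\partial_vV_j$. Every other term is a bounded multiple of a quantity already known to tend to zero. Hence $\|Dw_{j+1}\|\leq(\kappa+o(1))\|Dw_j\|+o(1)$. It follows that $w_j\to0$ in $\cC^2$.

Now let $g_j=\log|w_j|+j\log\nu$. By (\ref{rec}),
$$
g_{j+1}=g_j\circ V_j-\log(\sigma_j/\nu).
$$
Thus $\|\partial_vg_{j+1}\|\leq\kappa\|\partial_vg_j\|+O(1)$, and $\partial_vg_j$ is bounded. Since $V_j(0,\omega)=0$, we have $|V_j|\leq\kappa|v|$ and $\partial_\omega V_j=O(|v|)$. Since $\sigma(0,0,\omega)=\nu(\omega)$, the function $\log(\sigma_j/\nu)$ and its $\omega$-derivative are $O(|v|)+o(1)$. So $\psi_j=|g_j|+|\partial_\omega g_j|$ satisfies
$$
\psi_{j+1}(v)\leq\psi_j(V_j(v))+O(|v|)+o(1).
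$$
When this is iterated, the terms $O(|v|)$ form a geometric series, and we get $\psi_j=o(j)$. Therefore $w_j$ has exponent $-\log\nu$.

Finally, let $F^k$ send the points of tangency into $W^s_\loc(\beta)$, close to $\beta$. Take $h=w\circ F^k$ and $h_j=(w-w_j(v))\circ F^k$, and use $(E1)$.
\end{proof}

\subsection{Existence of double sheets}

This is the second half of the inductive step.

\begin{prop}\label{double}
Every balanced sheet is a $\cC^1$ limit of double sheets.
\end{prop}
\begin{proof}
Let $\ell$ be cut out by $(a,\log\lambda+K\log\nu)$, where $a$ is defined by the equation $h$ of Lemma \ref{stable}. Put $j=\lfloor Ki\rfloor$. All limits and exponents below refer to $i\to\infty$. For $k,l\in\{1,2\}$, restrict $h_{lj}$ to the graph of $u_{ki}$ (the indices are the products $l\cdot j$ and $k\cdot i$) and write
\begin{equation}\label{restr}
h_{lj}(u_{ki}(y),y)=h(0,y)+P(y)+S(y),
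\end{equation}
where
$$
P(y)=h(u_{ki}(y),y)-h(0,y),\qquad S(y)=(h_{lj}-h)(u_{ki}(y),y).
$$
Both $P$ and $S$ tend to zero in $\cC^2$. By Lemma \ref{unstable}, $\lambda^{-ki}P\to u_*h_{x_1}(0,y)\neq0$ in $\cC^1$, so $P$ has exponent $k\log\lambda$. By Lemma \ref{stable} and $(E1)$, $S$ has exponent $-lK\log\nu$. The signs of $P$ and $S$ do not depend on $k$ and $l$.

For $0\leq s\leq1$ let $c_s(\omega)$ be the critical point of $h(0,y)+s(P+S)$ near $c(\omega)$. As a function of $(s,\omega)$ it is bounded in $\cC^1$. The $s$-derivative of the critical value is $(P+S)(c_s)$. Hence the critical value of (\ref{restr}) is
$$
a^{kl}=a+P^{kl}+S^{kl},\qquad P^{kl}=\int_0^1P(c_s)\,ds,\quad S^{kl}=\int_0^1S(c_s)\,ds.
$$
By $(E1)$ and $(E2)$, $P^{kl}$ and $S^{kl}$ have the signs and exponents of $P$ and $S$. Choose
$$
(a',a'')=\begin{cases}(a^{11},a^{22})&\text{if $P$ and $S$ have opposite signs,}\\
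(a^{12},a^{21})&\text{if they have the same sign.}\end{cases}
$$
In $a'-a''$, group the two terms $P^{kl}$ together and the two terms $S^{kl}$ together. In both cases $(E3)$ gives
$$
a'-a''=\pm(P^*-S^*),
$$
where $P^*$ and $S^*$ are positive, with exponents $\log\lambda$ and $-K\log\nu$. Let $r_i=\frac1i\log(P^*/S^*)$. Then
$$
(a',r_i)\to(a,\ \log\lambda+K\log\nu)\quad\text{in }\cC^1.
$$
By Lemma \ref{ift}, $(a',r_i)$ cuts out a sheet $\ell_i$, and $\ell_i\to\ell$ in $\cC^1$. Because $a'-a''=\pm S^*(\exp(i\,r_i)-1)$, the pair $(a',a'')$ also cuts out $\ell_i$.

It remains to see that $a'$ and $a''$ are splittings of tangencies with $p$. For each of the two chosen pairs $(k,l)$, let $H=h_{lj}\circ F^{N_0+ki}$. This is the equation of a piece of $W^s(p)$. On a subinterval of $J\subset(0,1)$, the function $H(0,y)$ is a reparametrization of (\ref{restr}). So it has a non degenerate critical point, with critical value $a^{kl}$, which vanishes on $\ell_i$. At this point $DF^{N_0+ki}$ maps the $(x_1,y)$-plane onto $E$. By Lemma \ref{unstable} and $h_{x_1}\neq0$, the differential of $h_{lj}$ does not vanish on $E$ for large $i$. As $H_y=0$, it follows that $H_{x_1}\neq0$. So $H$ satisfies (\ref{tang}).
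\end{proof}

\section{The Newhouse lamination}

We now alternate Propositions \ref{double} and \ref{sink}. The ball $U$ is the one given by Proposition \ref{start}, and it does not change any more. We prove the main theorem in the following form.

\paragraph{\bf Theorem B.}
Assume $(H1)$--$(H5)$. There is a continuous map $\underline n\mapsto\gamma_{\underline n}$ from $\N^\N$ to $\cC^1(\overline U,\R^2)$ such that
\begin{itemize}
\item[-] $(\underline n,\tau)\mapsto(\gamma_{\underline n}(\tau),\tau)$ is a homeomorphism from $\N^\N\times U$ onto a set $L_F\subset\Omega$,
\item[-] infinitely many sinks persist along the graph of each $\gamma_{\underline n}$.
\end{itemize}
Continued fractions show that $\N^\N$ is homeomorphic to $\R\setminus\Q$, and $U$ is homeomorphic to $\R^d$. So this is the statement of the introduction.

\begin{proof}
To each finite word $\alpha\in\N^g$, $g\geq0$, we attach a balanced sheet $\ell_\alpha$, a closed ball $\mathcal N_\alpha\subset\cC^1(\overline U,\R^2)$ centered at $\ell_\alpha$, of positive radius at most $2^{-g}$, and an open set $\mathcal V_\alpha\subset\Omega$ containing the graphs of all maps in $\mathcal N_\alpha$. We require that
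\begin{itemize}
\item[-] $\mathcal N_{\alpha k}\subset\mathcal N_\alpha$ and $\mathcal V_{\alpha k}\subset\mathcal V_\alpha$ for all $k\in\N$,
\item[-] the sets $\mathcal V_{\alpha k}$, $k\in\N$, are pairwise disjoint,
\item[-] a sink persists on $\mathcal V_{\alpha k}$, and its least period exceeds the periods of the sinks attached to the initial segments of $\alpha$.
\end{itemize}

For the empty word take the sheet of Proposition \ref{start}, a small ball around it, and $\Omega$. Suppose that $\alpha$ has been treated. By Proposition \ref{double} there is a double sheet $\ell$ in the interior of $\mathcal N_\alpha$. By Proposition \ref{sink} it is a $\cC^1$ limit of balanced sheets $\ell_n$ with sinks of period at least $n$. These sheets are compact, disjoint from $\ell$, and converge to $\ell$. So a subsequence of them has pairwise disjoint neighborhoods in $\mathcal V_\alpha$, on which the sinks persist. We discard finitely many terms, so that the remaining ones are interior to $\mathcal N_\alpha$ and the periods are large enough. Call these sheets $\ell_{\alpha k}$ and their neighborhoods $\mathcal V_{\alpha k}$, and choose the balls $\mathcal N_{\alpha k}$ small. This completes the induction.

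Let $\underline n\in\N^\N$. The balls attached to the initial segments of $\underline n$ are nested, and their radii tend to zero. They intersect in a single map $\gamma_{\underline n}\in\cC^1(\overline U,\R^2)$, which depends continuously on $\underline n$. Its graph lies in $\mathcal V_\alpha$ for every initial segment $\alpha$. Hence infinitely many sinks, of different periods, persist along it.

The sets $\mathcal V_\alpha$, $\alpha\in\N^g$, are open and pairwise disjoint. So the first $g$ letters of $\underline n$ are determined by the point $(\gamma_{\underline n}(\tau),\tau)$, and they are locally constant on $L_F$. Therefore the continuous map $(\underline n,\tau)\mapsto(\gamma_{\underline n}(\tau),\tau)$ is injective and has a continuous inverse.
\end{proof}

\noindent{\it Proof of Theorem A.} Add to the unfolding a parameter $\tau$ on which the maps do not depend. Apply Theorem B and intersect $L_F$ with $\mathcal P\times\{\tau_0\}$. \qed

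\end{document}
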